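\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\height{\operatorname{ht}}
\def\reg{\operatorname{reg}}
\def\adeg{\operatorname{adeg}}
\def\lcm{\operatorname{lcm}}
\def\sat{{\rm sat}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\sk{\smallskip\par}

\begin{document}
\title{Colon chains of monomial ideals and Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the regularity of products, linear sections, saturations and integral closures of arbitrary monomial ideals by the length of chains of colon ideals. It follows that the regularity is subadditive on products of Gorenstein monomial ideals.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, $S=k[x_1,\ldots,x_n]$, and $J$ a homogeneous ideal of $S$. The {\it Castelnuovo-Mumford regularity} of $J$ is
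$$\reg(J):=\max\{t-i|\ \operatorname{Tor}^S_i(J,k)_t\neq 0\},$$
so that $\reg(S)=0$ and $\reg(0)=-\infty$. It behaves badly under the usual operations on ideals. Each of the inequalities
\begin{align}
\reg(J_1\cdots J_m)&\le\reg(J_1)+\cdots+\reg(J_m),\label{prod}\\
\reg(J+L)&\le\reg(J)\qquad(L\text{ generated by linear forms})\label{sect}
\end{align}
fails already for monomial ideals (see [S], [CH] and the example in Section 5). Passing to the radical can also increase the regularity [CD]. One therefore looks for bounds which survive these operations, and for classes of ideals on which (\ref{prod}) and (\ref{sect}) hold. \sk

For monomial ideals the following is known. The regularity is subadditive on sums and intersections [KM], [H]. Conca and Herzog [CH] proved (\ref{prod}) for polymatroidal ideals. Chardin, Minh and Trung [CMT] proved it for two monomial complete intersections and left open the case of more factors. Gao [G] treated three complete intersections of pure powers. For a single monomial ideal $I$, Hoa and Trung [HT] showed that
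$$\reg(I)\le\adeg(I)\qquad\text{and}\qquad\reg(I)\le\deg\lcm(I)-\height I+1.$$
Here $\adeg(I)$ is the arithmetic degree of $I$ and $\lcm(I)$ is the least common multiple of its minimal generators. \sk

Our purpose is to attach to every monomial ideal one number which controls all of these operations at once. Let $I\neq 0$ be a monomial ideal of $P=k[y_1,\ldots,y_q]$. We define the {\it colon length} $\delta(I)$ as the largest $t$ for which there are variables $y_{j_1},\ldots,y_{j_t}$, not necessarily distinct, with
\begin{equation}\label{chain}
I\subsetneq I:y_{j_1}\subsetneq I:y_{j_1}y_{j_2}\subsetneq\cdots\subsetneq I:y_{j_1}\cdots y_{j_t}.
\end{equation}
A {\it specialization} of $I$ is an ideal of $S$ obtained from $I$ by substituting arbitrary linear forms, possibly zero, for the variables. Let $J_1,\ldots,J_m$ be specializations of monomial ideals $I_1,\ldots,I_m$. We prove that
$$\reg(J)\le\delta(I_1)+\cdots+\delta(I_m)$$
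for every ideal $J$ built from $J_1,\ldots,J_m$ by sums, intersections, products, radicals, integral closures and saturations. An ideal $J_l$ may be used any number of times, as long as the same index $l$ does not appear in both factors of a product (Theorem \ref{main}). \sk

Both bounds of Hoa and Trung turn out to be bounds for $\delta(I)$. Hence they are additive. For arbitrary nonzero proper monomial ideals we obtain
$$\reg(I_1\cdots I_m)\le\sum_{l=1}^m\min\{\adeg(I_l),\ \deg\lcm(I_l)-\height I_l+1\}.$$
In particular, the $m$th power of a monomial ideal $I$, its integral closure and the $m$th symbolic power have regularity at most $m\adeg(I)$. Every linear section of $I$, however special, has regularity at most $\adeg(I)$. \sk

We have $\delta(I)=\reg(I)$ if $P/I$ is Gorenstein, if $I$ is primary, if $I$ is polymatroidal, or if $I$ is the ideal of a simplicial complex with nonzero top homology. So (\ref{prod}) holds for any number of monomial ideals taken from these classes, and (\ref{sect}) holds for each of them. This contains the case left open in [CMT]. The Gorenstein property cannot be replaced by the Cohen-Macaulay property. We do not determine all monomial ideals which satisfy (\ref{prod}) or (\ref{sect}). \sk

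The proof rests on the approximation method of Derksen and Sidman [DS1], [DS2], who applied it to ideals built from ideals of linear forms. Lemma \ref{approx} below is theirs. What we add is the colon length, the observation that colon ideals give approximations which persist under all the above operations, and the estimates for $\delta(I)$. \sk

The paper has four further sections. Section 2 recalls the approximation lemma and Section 3 proves the main theorem. In Section 4 we estimate $\delta(I)$. Section 5 treats Gorenstein ideals and the other classes with $\delta(I)=\reg(I)$.

\section{Approximation along linear forms}

Let $\mm$ be the maximal homogeneous ideal of $S$ and put $J^{\sat}=\bigcup_{t\ge1}J:\mm^t$. Given linear forms $w_1,\ldots,w_n$, we write
$$J[p]:=J+(w_1,\ldots,w_p),\qquad p=0,\ldots,n.$$
The sequence $w_1,\ldots,w_n$ is {\it filter-regular} for $S/J$ if $J[p]^{\sat}:w_{p+1}=J[p]^{\sat}$ for all $p<n$. If $k$ is infinite, prime avoidance gives a basis of $S_1$ which is filter-regular for any finite number of prescribed quotients of $S$. We need the following criterion.

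\begin{Theorem}\label{criterion}
{\rm [T1, Corollary 3.3], [T2, Lemma 2.2 and Theorem 2.4]; see also [BS].}
Let $J\neq0$ be a homogeneous ideal and $r\ge0$. Let $w_1,\ldots,w_n$ be a basis of $S_1$ which is filter-regular for $S/J$. Then $\reg(J)\le r$ if and only if
$$(J[p]^{\sat})_t=J[p]_t\qquad\text{for all }t\ge r\text{ and }p=0,\ldots,n.$$
\end{Theorem}

The cited results concern $\reg(S/J)=\reg(J)-1$ for $J\neq S$, and they involve only $p\le d:=\dim S/J$. For $p>d$ the condition follows from that for $p=d$, because $S/J[d]$ has finite length. The case $J=S$ is trivial. \sk

We include the short proof of the next lemma.

\begin{Lemma}\label{approx}
{\rm (Derksen and Sidman [DS2])}
Let $z_1,\ldots,z_s$ be linear forms which span $S_1$, and let $r\ge1$. Let $J,J_1,\ldots,J_s$ be homogeneous ideals such that
$$z_iJ_i\subseteq J\subseteq J_i\qquad\text{and}\qquad\reg(J_i)\le r-1$$
for all $i$. Then $\reg(J)\le r$.
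\end{Lemma}

\begin{proof}
We may assume that $J\neq0$ and, after a field extension, that $k$ is infinite. Choose a basis $w_1,\ldots,w_n$ of $S_1$ which is filter-regular for $S/J$ and for all $S/J_i$.

Let $g\in J[p]^{\sat}$ be a form of degree at least $r-1$. Then $g\in J_i[p]^{\sat}$, so $g\in J_i[p]$ by Theorem \ref{criterion}. Therefore $z_ig\in J[p]$ for every $i$, which means that
\begin{equation}\label{socle}
\mm g\subseteq J[p].
\end{equation}

We now show by descending induction on $p$ that $(J[p]^{\sat})_t=J[p]_t$ for $t\ge r$. This is clear for $p=n$, since $\mm\subseteq J[n]$ and $r\ge1$. Let $p<n$ and $f\in(J[p]^{\sat})_t$. By induction $f\in J[p+1]$. Hence $f\equiv w_{p+1}g$ modulo $J[p]$ for some form $g$ of degree $t-1$. Then
$$g\in J[p]^{\sat}:w_{p+1}=J[p]^{\sat},$$
and (\ref{socle}) gives $f\in J[p]$. The assertion follows from Theorem \ref{criterion}.
\end{proof}

\section{Specializations of monomial ideals}

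Let $V$ be a subspace of $S_1$. We say that an ideal of $S$ is {\it defined over} $V$ if it has generators in the subring $k[V]$. Since $S$ is a polynomial ring over $k[V]$, the map $K\mapsto KS$ on homogeneous ideals of $k[V]$ preserves and reflects inclusions, and $\reg(KS)=\reg(K)$. \sk

Fix a set $Z$ of linear forms of $S$. Let $\Phi$ assign a homogeneous ideal $\Phi({\bf J})$ of $S$ to each $m$-tuple ${\bf J}=(J_1,\ldots,J_m)$ of homogeneous ideals of $S$. We call $\Phi$ {\it admissible} for $Z$ if it has the following two properties.

\begin{enumerate}
\item[(A)] Suppose that ${\bf J}$ and ${\bf J}'$ differ at most in the $l$th entry, and that $zJ'_l\subseteq J_l\subseteq J'_l$ for some $z\in Z$. Then
$$z\Phi({\bf J}')\subseteq\Phi({\bf J})\subseteq\Phi({\bf J}').$$
\item[(B)] If $V$ is spanned by a subset of $Z$ and all $J_l$ are defined over $V$, then so is $\Phi({\bf J})$.
\end{enumerate}

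\begin{Lemma}\label{operations}
The maps ${\bf J}\mapsto J_l$ are admissible for $Z$. If $\Phi$ and $\Psi$ are admissible for $Z$, then so are
\begin{enumerate}
\item[(i)] $\Phi+\Psi$ and $\Phi\cap\Psi$;
\item[(ii)] $\Phi\cdot\Psi$, provided that $\Phi$ and $\Psi$ depend on disjoint sets of entries;
\item[(iii)] the radical $\sqrt{\Phi}$ and the integral closure $\overline{\Phi}$;
\item[(iv)] $\Phi:Q^\infty$, for any fixed homogeneous ideal $Q$;
\item[(v)] $\Phi:Q$, for any fixed monomial ideal $Q$, provided that $Z=\{x_1,\ldots,x_n\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first assertion is obvious. Consider (A). The relation $zK'\subseteq K\subseteq K'$ is preserved by sums, by intersections, by multiplication with a fixed ideal, and by colon with a fixed ideal. This settles (i), (iv) and (v). It also settles (ii), because a change in one entry affects only one of the two factors. For (iii) we use
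$$z\sqrt{K'}\subseteq\sqrt{zK'}\subseteq\sqrt K\qquad\text{and}\qquad z\overline{K'}\subseteq\overline{zK'}\subseteq\overline K.$$

Now consider (B). Sums, products, intersections, radicals and integral closures commute with the polynomial extension $k[V]\subseteq S$. This proves (B) in the cases (i)--(iii). Let $K$ be a homogeneous ideal of $k[V]$. A primary decomposition of $K$ extends to a primary decomposition of $KS$, and $KS:Q^\infty$ is the intersection of some of its members. This gives (iv).

In (v) the space $V$ is spanned by variables. Write a monomial $u$ as $u'u''$, where $u'\in k[V]$ and $u''$ involves only the other variables. Then $KS:u=(K:u')S$. It remains to intersect over the monomial generators $u$ of $Q$.
\end{proof}

We say that a variable $y$ {\it occurs} in a monomial ideal $I\subseteq P$ if it divides a minimal monomial generator of $I$. This is equivalent to $I:y\neq I$. The ideal $I:y$ is generated by the monomials $u/\gcd(u,y)$, where $u$ runs through the minimal generators of $I$. So every variable which occurs in $I:y$ occurs in $I$. For the same reason $\deg\lcm$ decreases along a chain (\ref{chain}), whence $\delta(I)$ is finite. By definition,
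\begin{equation}\label{drop}
\delta(I:y)\le\delta(I)-1\qquad\text{if $y$ occurs in $I$.}
\end{equation}

For a graded $k$-algebra homomorphism $\varphi:P\to S$, we write $I^\varphi$ for the specialization $\varphi(I)S$.

\begin{Theorem}\label{main}
Let $I_1,\ldots,I_m$ be nonzero monomial ideals of $P$ and let $\varphi_1,\ldots,\varphi_m:P\to S$ be graded $k$-algebra homomorphisms. Let $\Phi$ be admissible for a set $Z$ which contains all nonzero forms $\varphi_l(y_j)$. Then
$$\reg\Phi(I_1^{\varphi_1},\ldots,I_m^{\varphi_m})\le\delta(I_1)+\cdots+\delta(I_m).$$
\end{Theorem}

\begin{proof}
Put $J=\Phi(I_1^{\varphi_1},\ldots,I_m^{\varphi_m})$. We use induction on $r=\delta(I_1)+\cdots+\delta(I_m)$.

Let $E$ be the set of pairs $(l,y)$ such that the variable $y$ occurs in $I_l$ and $\varphi_l(y)\neq0$. Let $V$ be the span of the forms $\varphi_l(y)$ with $(l,y)\in E$. All ideals $I_l^{\varphi_l}$ are defined over $V$, and by (B) so is $J$. If $E=\emptyset$, then $J=0$ or $J=S$, and there is nothing to prove. This includes the case $r=0$.

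Assume that $E\neq\emptyset$, so that $r\ge1$. For $(l,y)\in E$ put
$$J_{l,y}=\Phi\big(I_1^{\varphi_1},\ldots,(I_l:y)^{\varphi_l},\ldots,I_m^{\varphi_m}\big).$$
Applying $\varphi_l$ to the inclusions $y(I_l:y)\subseteq I_l\subseteq I_l:y$ and using (A), we get
$$\varphi_l(y)J_{l,y}\subseteq J\subseteq J_{l,y}.$$
By (\ref{drop}) and the induction hypothesis, $\reg(J_{l,y})\le r-1$. Every variable which occurs in $I_l:y$ occurs in $I_l$. Hence $J_{l,y}$ is defined over $V$, again by (B).

We may therefore regard $J$ and all $J_{l,y}$ as ideals of the polynomial ring $k[V]$. The forms $\varphi_l(y)$ with $(l,y)\in E$ span the space of linear forms of this ring. So Lemma \ref{approx} yields $\reg(J)\le r$.
\end{proof}

\begin{Corollary}\label{section}
Let $I$ be a nonzero proper monomial ideal of $P$. Then $\reg(I+L)\le\delta(I)$ for every ideal $L$ generated by linear forms. In particular, $\reg(I)\le\delta(I)$.
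\end{Corollary}

\begin{proof}
Let $\varphi$ be the projection onto the polynomial ring $S=P/L$. If $I^\varphi=0$, then $I+L=L$ has regularity $1\le\delta(I)$. Otherwise $\reg(I+L)=\reg(I^\varphi)$, because the regularity of the ring $P/(I+L)=S/I^\varphi$ can be computed from its local cohomology. Now apply Theorem \ref{main} with $m=1$.
\end{proof}

We write $J^{(m)}$ for the $m$th symbolic power of $J$, that is, the intersection of the primary components of $J^m$ which belong to the minimal primes of $J$.

\begin{Corollary}\label{powers}
Let $J$ be a specialization of a nonzero proper monomial ideal $I$. Then $J^m$, $\overline{J^m}$ and $J^{(m)}$ have regularity at most $m\delta(I)$ for all $m\ge1$. Moreover, $\reg(\sqrt J)\le\delta(I)$.
\end{Corollary}

\begin{proof}
We have $J^{(m)}=J^m:Q^\infty$, where $Q$ is the intersection of the embedded primes of $J^m$ (and $Q=S$ if there are none). Apply Lemma \ref{operations} and Theorem \ref{main} with $I_1=\cdots=I_m=I$. For the radical take $m=1$.
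\end{proof}

\section{Combinatorial estimates}

In this section $I$ is a nonzero proper monomial ideal of $P$. For a finitely generated $P$-module $M$ and a prime ideal $\pp$, let $H_\pp(M)$ be the largest submodule of finite length of the $P_\pp$-module $M_\pp$. It is nonzero only if $\pp$ is associated to $M$. The associated primes of $I$ are generated by variables. So the {\it arithmetic degree} of $I$ (see [STV]) is
$$\adeg(I)=\sum_\pp\operatorname{length}H_\pp(P/I).$$
We put $\adeg(P)=0$.

\begin{Proposition}\label{arith}
$\delta(I)\le\adeg(I)$.
\end{Proposition}

\begin{proof}
It suffices to show that $\adeg(I:y)<\adeg(I)$ whenever $y$ occurs in $I$. Put $M=P/I$. Then $P/(I:y)\cong yM$, and $H_\pp(yM)\subseteq H_\pp(M)$ for all $\pp$. We have to find a prime for which this inclusion is strict.

Since $y$ is a zerodivisor on $M$, some associated prime of $M$ contains $y$. Let $\pp$ be minimal among these primes. They are exactly the associated primes of $N=\bigcup_{t\ge1}0:_My^t$. Hence $N_\pp$ is nonzero and of finite length. Since $y\in\pp$, it follows that $N_\pp=H_\pp(M)$. An element $a\in M$ lies in $N$ as soon as $ya$ does. Therefore
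$$H_\pp(yM)=yM_\pp\cap N_\pp=yN_\pp,$$
and $yN_\pp\neq N_\pp$ by Nakayama's lemma.
\end{proof}

\begin{Proposition}\label{lcm}
Let $d_1\ge\cdots\ge d_\mu$ be the degrees of the minimal generators of $I$, and put $s=\min\{\mu,q\}$. Then
\begin{enumerate}
\item[(i)] $\delta(I)\le\deg\lcm(I)-\height I+1$;
\item[(ii)] $\delta(I)\le d_1+\cdots+d_s-s+1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take a chain (\ref{chain}) of length $t=\delta(I)\ge1$ and write
$$v:=y_{j_1}\cdots y_{j_{t-1}}=y_1^{\beta_1}\cdots y_q^{\beta_q}.$$
The last inclusion of the chain is strict, so $v\notin I$.

Suppose that $\beta_j>0$, and consider the last of the first $t-1$ steps which uses $y_j$. At that step $y_j$ occurs in an ideal $I:v'$, where $v'$ has degree $\beta_j-1$ in $y_j$. Hence $y_j^{\beta_j}$ divides some minimal generator $u_j$ of $I$. Thus
\begin{equation}\label{witness}
\deg v=\delta(I)-1,\qquad v\notin I,\qquad v\text{ divides }\lcm(I).
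\end{equation}

(i) Let $\pp$ be the ideal generated by the variables which divide $\lcm(I)/v$. A minimal generator of $I$ outside $\pp$ would divide $v$. So $I\subseteq\pp$, and
$$\deg\lcm(I)-\deg v\ge\height\pp\ge\height I.$$

(ii) At most $s$ of the generators $u_j$ are distinct. If $u$ is one of them, then $u$ does not divide $v$, so
$$\sum_{j:\,u_j=u}\beta_j\le\deg\gcd(u,v)\le\deg u-1.$$
Summing over these $u$ gives $\deg v\le(d_1-1)+\cdots+(d_s-1)$.
\end{proof}

Together with Theorem \ref{main}, these estimates show that the bounds of Hoa and Trung are additive.

\begin{Theorem}\label{additive}
Let $I_1,\ldots,I_m$ be nonzero proper monomial ideals of $P$. Put $J=I_1\cdots I_m$ and
$$r=\sum_{l=1}^m\min\{\adeg(I_l),\ \deg\lcm(I_l)-\height I_l+1\}.$$
Then $J$, $\overline J$, $J:Q$ and $J+L$ have regularity at most $r$, for every monomial ideal $Q$ and every ideal $L$ generated by linear forms. The same holds with $r$ replaced by $\delta(I_1)+\cdots+\delta(I_m)$.
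\end{Theorem}

\begin{proof}
By Propositions \ref{arith} and \ref{lcm} it suffices to prove the last assertion. For the first three ideals, apply Lemma \ref{operations} and Theorem \ref{main} with $S=P$, with $Z$ the set of variables, and with all $\varphi_l$ the identity. For $J+L$ let all $\varphi_l$ be the projection onto $P/L$, and argue as in Corollary \ref{section}.
\end{proof}

\begin{Corollary}\label{powerbound}
For all $m\ge1$, the ideals $I^m$, $\overline{I^m}$ and $I^{(m)}$ have regularity at most
$$m\cdot\min\{\adeg(I),\ \deg\lcm(I)-\height I+1,\ d_1+\cdots+d_s-s+1\}.$$
If $I$ is squarefree, their regularity is at most $m(\dim P/I+1)$.
\end{Corollary}

\begin{proof}
Combine Corollary \ref{powers} with Propositions \ref{arith} and \ref{lcm}. In the squarefree case $\deg\lcm(I)-\height I\le q-\height I=\dim P/I$.
\end{proof}

\noindent{\it Remark.}
Applied directly to $I^m$, the second bound of [HT] gives $m\deg\lcm(I)-\height I+1$. Corollary \ref{powerbound} lowers this by at least $(m-1)(\height I-1)$.

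The bound $m\adeg(I)$ is attained for all $m$ if $I$ is the intersection of $a$ primes generated by pairwise disjoint sets of variables. Indeed, in that case $\adeg(I)=a$ and $I^m$ is generated in degree $ma$.

For the edge ideal of a graph, $\delta(I)-1$ is the ordered matching number. The inequality $\reg(I)\le\delta(I)$ is then due to Constantinescu and Varbaro [CV]. \sk

\section{The case of Gorenstein ideals}

We now look for ideals whose colon length equals their regularity. Recall that a monomial ideal generated in one degree is {\it polymatroidal} if the exponent vectors of its minimal generators are the bases of a discrete polymatroid.

\begin{Proposition}\label{equality}
Let $I$ be a nonzero proper monomial ideal of $P$. Then $\delta(I)=\reg(I)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $P/I$ is Gorenstein;
\item[(ii)] $I$ is primary;
\item[(iii)] $I$ is the Stanley-Reisner ideal of a simplicial complex $\Delta$ with $\tilde H_{\dim\Delta}(\Delta;k)\neq0$;
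\item[(iv)] $I$ is polymatroidal.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Corollary \ref{section} we only have to show that $\delta(I)\le\reg(I)$. Let $v$ be a monomial as in (\ref{witness}).

(i) Put $c=\height I$. The minimal ${\mathbb Z}^q$-graded free resolution of $P/I$ has length $c$, its last module is $P(-b)$ for some $b\in{\mathbb N}^q$, and it is self-dual. If $y^a$ is a minimal generator of $I$, then $b-a$ is a shift of the module in position $c-1$. Hence $b-a\in{\mathbb N}^q$. It follows that $\lcm(I)$ divides $y^b$. By Proposition \ref{lcm}(i),
$$\reg(I)\ge\deg y^b-c+1\ge\deg\lcm(I)-c+1\ge\delta(I).$$

(ii) The minimal generators of $I$, and hence $v$, involve only the variables in $\sqrt I$. We may omit the other variables. Then $P/I$ has finite length, and $\reg(I)-1$ is the largest degree of a monomial outside $I$. So $\deg v\le\reg(I)-1$.

(iii) The monomial $v$ is squarefree and its support is a face of $\Delta$. So $\delta(I)\le\dim\Delta+2$. On the other hand, Hochster's formula for the Betti numbers gives $\reg(I)\ge i+2$ whenever $\tilde H_i(\Delta;k)\neq0$.

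(iv) Let $I$ be generated in degree $d$. Since $d\le\reg(I)$, it suffices to show that $I:y$ is polymatroidal of degree $d-1$ whenever $y$ occurs in $I$. Here $P$ counts as polymatroidal of degree $0$.

Let $u'$ be a minimal generator of $I$ divisible by $y$, and let $u$ be one which is not. By the symmetric exchange property [HH, Theorem 4.1], applied to $u'$ and $u$, there is a variable $y'$ dividing $u$ such that $uy/y'\in I$. Thus $u$ is a multiple of $(uy/y')/y$. Therefore $I:y$ is generated by the monomials $w/y$, where $w$ runs through the minimal generators of $I$ divisible by $y$. These monomials inherit the exchange property from the generators of $I$.
\end{proof}

\begin{Theorem}\label{gorenstein}
Let $I_1,\ldots,I_m$ be monomial ideals of $P$, each of which belongs to one of the four classes of Proposition \ref{equality}. Then
$$\reg(I_1\cdots I_m)\le\reg(I_1)+\cdots+\reg(I_m).$$
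The same bound holds for the integral closure of this product, for its colon by any monomial ideal, and for its sum with any ideal generated by linear forms.
\end{Theorem}

\begin{proof}
This is Theorem \ref{additive} combined with Proposition \ref{equality}.
\end{proof}

Complete intersections are Gorenstein, so Theorem \ref{gorenstein} contains the results of [CMT] and [G] on products. It also gives information for $m=1$. If $P/I$ is Gorenstein, then no linear section of the monomial ideal $I$ has larger regularity than $I$, and $\reg(\overline I)\le\reg(I)$. The last inequality is of the type considered by K\"uronya and Pintye [KP]. \sk

The statement extends to specializations which preserve the height. For these it also gives a positive answer to the question of Ravi [R] whether $\reg(\sqrt J)\le\reg(J)$.

\begin{Corollary}\label{special}
For $l=1,\ldots,m$ let $J_l$ be a specialization of a nonzero proper monomial ideal $I_l$. Assume that $P/I_l$ is Gorenstein and that $\height J_l=\height I_l$. Then
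$$\reg\Phi(J_1,\ldots,J_m)\le\reg(J_1)+\cdots+\reg(J_m)$$
for every $\Phi$ obtained by the operations {\rm (i)--(iv)} of Lemma \ref{operations}. In particular, $\reg(\sqrt{J_l})\le\reg(J_l)$ and $\reg(\overline{J_l})\le\reg(J_l)$.
\end{Corollary}

\begin{proof}
The module $P/I_l$ is perfect, and $J_l$ has the same grade as $I_l$. Hence the minimal free resolution of $P/I_l$ stays acyclic after tensoring with $S$ [BV, Theorem 3.5]. It stays minimal because the substitution is graded. So $\reg(J_l)=\reg(I_l)=\delta(I_l)$, and Theorem \ref{main} applies.
\end{proof}

\noindent{\bf Example.}
Let $I=(y_1y_3,y_1y_4,y_2y_4,y_2y_5,y_3y_5)$ be the Stanley-Reisner ideal of a pentagon. It is Gorenstein of height $3$ and is not a complete intersection. The chain
$$I\subsetneq I:y_1=(y_3,y_4,y_2y_5)\subsetneq I:y_1y_2=(y_3,y_4,y_5)\subsetneq I:y_1y_2y_3=P$$
and Proposition \ref{lcm}(i) show that $\delta(I)=3$. So any product of $m$ specializations of $I$ has regularity at most $3m$, whatever linear relations hold among the $5m$ substituted forms. Equality holds when these forms are linearly independent, since the resolution of the product is then the tensor product of the resolutions of the factors. \par

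Some assumption on the ideals is needed. Conca and Herzog [CH] found that $K=(a^2b,abc,bcd,cd^2)\subset k[a,b,c,d]$ has regularity $3$, whereas $(b,c)K$ has regularity $5$. If $b',c'$ are new variables, then $(b',c')K$ has regularity $4$, and its sum with $(b-b',c-c')$ has regularity $5$. So both (\ref{prod}) and (\ref{sect}) fail. Taking colons successively by $a,a,d,d,b$ gives the chain
$$K\subsetneq(ab,bc,cd^2)\subsetneq(b,cd^2)\subsetneq(b,cd)\subsetneq(b,c)\subsetneq(1).$$
Since $\deg\lcm(K)-\height K+1=5$, we have $\delta(K)=5>\reg(K)$. \par

Finally, let $\operatorname{char}k=0$ and let $I$ be the Stanley-Reisner ideal of the triangulation of the real projective plane with six vertices. Terai observed that $\reg(I)=3$ and $\reg(I^2)=7$ (see [S]). Here $P/I$ is Cohen-Macaulay, so Theorem \ref{gorenstein} does not extend to Cohen-Macaulay monomial ideals. \sk

\section*{References}

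\noindent [BS] D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity, Invent. Math. 87 (1987), 1-11.\par
\noindent [BV] W.~Bruns and U.~Vetter, Determinantal Rings, Lecture Notes in Math. 1327, Springer, 1988.\par
\noindent [CD] M.~Chardin and C.~D'Cruz, Castelnuovo-Mumford regularity: examples of curves and surfaces, J. Algebra 270 (2003), 347-360.\par
\noindent [CMT] M.~Chardin, N.C.~Minh and N.V.~Trung, On the regularity of products and intersections of complete intersections, Proc. Amer. Math. Soc. 135 (2007), 1597-1606.\par
\noindent [CH] A.~Conca and J.~Herzog, Castelnuovo-Mumford regularity of products of ideals, Collect. Math. 54 (2003), 137-152.\par
\noindent [CV] A.~Constantinescu and M.~Varbaro, Koszulness, Krull dimension, and other properties of graph-related algebras, J. Algebraic Combin. 34 (2011), 375-400.\par
\noindent [DS1] H.~Derksen and J.~Sidman, A sharp bound for the Castelnuovo-Mumford regularity of subspace arrangements, Adv. Math. 172 (2002), 151-157.\par
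\noindent [DS2] H.~Derksen and J.~Sidman, Castelnuovo-Mumford regularity by approximation, Adv. Math. 188 (2004), 104-123.\par
\noindent [G] Y.~Gao, On the regularity of product of pure power complete intersections, preprint, 2018.\par
\noindent [H] J.~Herzog, A generalization of the Taylor complex construction, Comm. Algebra 35 (2007), 1747-1756.\par
\noindent [HH] J.~Herzog and T.~Hibi, Discrete polymatroids, J. Algebraic Combin. 16 (2002), 239-268.\par
\noindent [HT] L.T.~Hoa and N.V.~Trung, On the Castelnuovo-Mumford regularity and the arithmetic degree of monomial ideals, Math. Z. 229 (1998), 519-537.\par
\noindent [KM] G.~Kalai and R.~Meshulam, Intersections of Leray complexes and regularity of monomial ideals, J. Combin. Theory Ser. A 113 (2006), 1586-1592.\par
\noindent [KP] A.~K\"uronya and N.~Pintye, Castelnuovo-Mumford regularity and log-canonical thresholds, preprint, 2013.\par
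\noindent [R] M.S.~Ravi, Regularity of ideals and their radicals, Manuscripta Math. 68 (1990), 77-87.\par
\noindent [S] B.~Sturmfels, Four counterexamples in combinatorial algebraic geometry, J. Algebra 230 (2000), 282-294.\par
\noindent [STV] B.~Sturmfels, N.V.~Trung and W.~Vogel, Bounds on degrees of projective schemes, Math. Ann. 302 (1995), 417-432.\par
\noindent [T1] N.V.~Trung, Reduction exponent and degree bound for the defining equations of graded rings, Proc. Amer. Math. Soc. 101 (1987), 229-236.\par
\noindent [T2] N.V.~Trung, Evaluations of initial ideals and Castelnuovo-Mumford regularity, Proc. Amer. Math. Soc. 130 (2002), 1265-1274.
\end{document}
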